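# One-loop photon and electron masses on the radial rays of a Schwarzschild black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photons and electrons near the horizon of a small evaporating black hole have been estimated to acquire negative squared masses. We determine the one-loop high-frequency masses without the local Minkowski and geometric-optics approximations behind that estimate. The result holds on every radial light ray, inside or outside the hole, for any electron mass and any spherically symmetric, charge-symmetric Hadamard state. On the horizon the photon mass vanishes in the Hartle–Hawking state. In the Unruh state its square is a strictly negative, explicit integral over the Hawking spectrum, and for small holes it is at most about one fifth of the earlier estimate in magnitude. The mass shift of an electron dressed with a Wilson line is then positive. No signal leaves the hole.

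## 1. Introduction

A fast particle crossing a medium accumulates a phase, as if its mass had changed. The quantum fields around a black hole form such a medium, and an unusual one, because they carry negative energy through the horizon. It is natural to ask what mass they give to the particles of QED.

Emelyanov [1, 2] treated the ingoing flux as a plasma beam with negative occupation numbers in a local Minkowski frame. For a Hawking temperature $T_H\gg m_e$ he found
$$m_\gamma^2\approx-\frac{9\pi}{8}\,\alpha T_H^2,\qquad \delta m_e^2\approx-\frac{27\pi}{16}\,\alpha T_H^2 \tag{1}$$
near the horizon, and suggested that these particles might escape from the interior. The approximations leading to (1) have no small parameter. The loop extends along the ray over a distance of order $1/T_H$, which is the scale of the hole itself. The greybody factors are taken from geometric optics. Curvature terms, which are also of order $\alpha T_H^2$, are omitted.

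Curvature effects have been studied separately. Drummond and Hathrell [3] obtained the low-frequency effective action. Hollowood, Shore and Stanley [4] obtained the frequency-dependent refractive index from the Penrose limit of the ray, for curvature small compared with $m_e^2$. Both effects vanish on radial rays of the Schwarzschild geometry. A recent calculation that includes massless loops [5] concerns scattering at one graviton exchange and does not treat the horizon.

In this paper we carry the Penrose limit [6] to the next order, where the state and the curvature both enter linearly. This gives the masses on any radial ray, Eqs. (20) and (21). On the horizon they reduce to the explicit expressions (23)–(25), which replace (1).

We use the signature $(-,+,+,+)$, a fixed background metric, and units $c=G=\hbar=k_B=1$. We write $\alpha=e^2/4\pi$, $r_H=2M$ and $\kappa=2\pi T_H=1/2r_H$.

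## 2. Loop effects along radial rays

### 2.1. High-frequency limit

Choose future-increasing null coordinates with
$$ds^2=-h\,dU\,dV+r^2d\Omega^2,\qquad h(0,V)=1 .$$
The ray lies at $U=0$ and at fixed angles, and runs from $V'$ to $V=V'+\Delta V$. Since $V$ is affine, the radius along the ray is $r_t=r'+t(r-r')>0$, with $0\le t\le1$. Horizon generators are included.

The free Maxwell and Dirac fields are in a quasi-free state that is Hadamard near this segment and invariant under $O(3)$ and charge conjugation. Tadpoles therefore vanish.

**Retarded propagators:** Let $X_A$ be a divergence-free vector harmonic on the sphere. An external current $f(U,V)X_A$ produces a potential $a(U,V)X_A$. We call the kernel of this gauge-invariant response $G_\gamma$. On a given ray $X_A$ can point in either transverse direction, so both polarizations are covered.

For the electron we use the gauge-invariant product $\psi(x)[x,x']\bar\psi(x')$. Here $[x,x']$ is the Wilson line along the geodesic, with its linear divergence dropped as in dimensional regularization. The retarded function is the time-ordered minus the anti-time-ordered expectation value, for $x$ later than $x'$.

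Let $\Lambda_1,\Lambda_2,\Lambda_3$ be the Dirac velocity matrices in the frame whose time axis and third axis are $h^{-1/2}(\partial_V\pm\partial_U)$. Split $\psi=\psi_++\psi_-$ according to $\Lambda_3=\pm1$. The component moving along the ray is $\chi=rh^{1/4}\psi_+$, with norm $\int|\chi|^2dU\,d\Omega$. We call the $\chi\chi^\dagger$ block in a fixed partial wave $G_e$.

**Effective mass:** For either particle put
$$\tilde G(\omega)=\int du\,e^{i\omega u}\,G(u/2,V;-u/2,V').$$
A mass shift $\delta m^2$ multiplies this amplitude by $\exp(-i\,\delta m^2\Delta V/4\omega)$. At order $\alpha$ we therefore define $\delta m^2$ by
$$\frac{\tilde G}{\tilde G_{\rm tree}}=\mathcal A_0(\omega/\Delta V)-\frac{i\Delta V}{4\omega}\,\delta m^2+o(1/\omega). \tag{2}$$
Here $\mathcal A_0$ is the same ratio for a plane wave in the Minkowski vacuum, and contains the usual renormalization logarithm. For the photon we write $\delta m^2=m_\gamma^2$.

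The symmetric placement of the two points makes (2) insensitive to a relabelling $U\to U+O(U^2)$. Such a change alters their separation by $O(u^3)$ and their midpoint by $O(u^2)$.

**Power counting:** Take normal coordinates $\theta^i$ on the sphere. Substitute $U\to\epsilon U$ and $\theta^i\to\epsilon^{1/2}\theta^i$, and divide the metric by $\epsilon$. This gives a smooth family of Ricci-flat metrics with limit
$$g_0=-dU\,dV+r(0,V)^2\,d\theta^id\theta^i . \tag{3}$$
The limit is flat, because $r(0,V)$ is linear in $V$. The rescaled curvature and all its derivatives are thus $O(\epsilon)$.

A retarded function is a sum of (anti)commutators, so its vertices lie in the causal diamond between source and detector. Causal curves obey $r^2d\Omega^2\le h\,dU\,dV$, so this diamond stays bounded after rescaling. Hadamard parametrices, retarded Green functions and their covariantly renormalized products depend smoothly on the metric [7]. We can therefore expand the rescaled kernel in $\epsilon$, allowing logarithms. Equation (2) is to be understood as this expansion of distributions, Fourier transformed term by term.

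Write each free two-point function as the Hadamard parametrix plus a smooth remainder $\langle\cdots\rangle_{\rm ren}$. Under the rescaling, $\psi_-$ and $F_{Vi}$ acquire a factor $\epsilon^{1/2}$. The component $\psi_+$ and the other components of $F$ acquire at least a factor $\epsilon$. For spinors this follows from the invariance of $r^2|\psi_-|^2dV\,d^2\theta$ and $|\chi|^2dU\,d^2\theta$. At order $\epsilon$ the state thus enters only through two functions on the ray:
$$K_e(V_1,V_2)=-i\langle\psi_-^\dagger(V_1)\psi_-(V_2)\rangle_{\rm ren},\qquad K_\gamma(V_1,V_2)=\sum_{i=1}^2\langle F_{V\hat i}(V_1)F_{V\hat i}(V_2)\rangle_{\rm ren}. \tag{4}$$
Hats denote orthonormal components. Charge conjugation makes $K_e$ real and antisymmetric. Rotations and reflections fixing the ray make the spin matrix in (4) a multiple of the identity.

There are now three terms of order $\epsilon$, and they add.

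- The term linear in (4) is computed in Sec. 2.2, using the flat metric (3).
- The term linear in the curvature is computed in Sec. 2.3, using massless parametrices.
- The term linear in the rescaled mass squared $\epsilon m_e^2$ is a flat vacuum effect and belongs to $\mathcal A_0$.

For the last point, note that the squared interval in (3) is $-u\Delta V+rr'\Delta\theta^2$, while the transverse measure in $G$ is $rr'd^2\theta$. The transverse integral is therefore that of a Minkowski plane wave. Flat-space terms odd in $m_e$ have no $\chi\chi^\dagger$ block.

### 2.2. Contribution of the quantum state

**Dirac-field fluctuations:** In a term linear in $K_e$, one line is replaced by the remainder (4) and the other lines are retarded. The remainder cannot end on an external electron, since that would require a $\psi_+$ index. Only the two self-energy diagrams are left.

We obtain them by iterating the field equations with $\psi_-(V)$ as a background. For $\theta$-independent fields in (3), with $a_i=rA_{\hat i}$, these equations are
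$$4\partial_U\partial_Va_i=e(\psi_-^\dagger\Lambda_i\chi+\chi^\dagger\Lambda_i\psi_-),\qquad 2i\partial_V\chi=-e\,a_i\Lambda_i\psi_- . \tag{5}$$
The background covariance is $\langle\psi_{-a}^\dagger(V_1)\psi_{-b}(V_2)\rangle=\tfrac i2\delta_{ab}K_e(V_1,V_2)$, with $a,b=1,2$.

A photon proportional to $e^{-i\omega U}$ induces $\chi=\frac{ie}{2}\int_{V'}^V a_j\Lambda_j\psi_-\,dV_2$. An electron induces $a_i=\frac{ie}{4\omega}\int_{V'}^V\psi_-^\dagger\Lambda_i\chi\,dV_2$. Substituting these in (5) and averaging gives
$$4i\omega\,\partial_Va_i=e^2\!\int_{V'}^V\!K_e(V,V_2)\,a_i(V_2)\,dV_2,\qquad 4i\omega\,\partial_V\chi=\frac{e^2}{2}\!\int_{V'}^V\!K_e(V,V_2)\,\chi(V_2)\,dV_2 .$$
The contributions to $m_\gamma^2$ and $\delta m_e^2$ are therefore $Z_e$ and $Z_e/2$, where
$$Z_e=\frac{e^2}{\Delta V}\int_{V'}^VdV_1\int_{V'}^{V_1}dV_2\,K_e(V_1,V_2). \tag{6}$$

**Maxwell-field fluctuations:** At one loop $K_\gamma$ affects only the electron. It acts as the covariance of a classical plane wave $B_i(V)dx^i$, with $x^i=r\theta^i$ and $B_i'=F_{V\hat i}$.

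In Minkowski coordinates for (3), a mode of transverse momentum $p$ obeys $4i\omega\,\partial_V\psi_+=(p-eB)^2\psi_+$. The Wilson line shifts $p$ by $e\overline B$, where the bar is the average over the segment. The free kernel is then multiplied by the phase of a mass squared $e^2(\overline{B^2}-\overline B^{\,2})$. This is Kibble's mass [8]. Writing the variance in terms of $B'$ and averaging gives
$$Z_\gamma=\frac{2e^2}{\Delta V^2}\int_{V'}^VdV_1\int_{V'}^{V_1}dV_2\,(V-V_1)(V_2-V')\,K_\gamma(V_1,V_2). \tag{7}$$

**Hot plasma:** Equations (6) and (7) are finite-length versions of the light-ray condensates that give asymptotic thermal masses [9]. For a homogeneous gas in flat space, with $\varpi=-p\cdot\partial_V$,
$$K_e=\int dn_e\,\frac{\varpi}{p^0}\sin\varpi(V_1-V_2),\qquad K_\gamma=\int dn_\gamma\,\frac{\varpi^2}{p^0}\cos\varpi(V_1-V_2).$$
As $\Delta V\to\infty$ each $Z$ tends to $e^2\int dn/p^0$, which equals $2\pi\alpha T^2/3$ for $T\gg m_e$. Definition (2) thus reproduces the standard values $m_\gamma^2=2\pi\alpha T^2/3$ and $\delta m_e^2=\pi\alpha T^2$.

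### 2.3. Contribution of the curvature

In this subsection $m_e=0$. We work to first order in a Ricci-flat curvature, keeping all its derivatives.

Let $y$ be the tangent of the geodesic $x(t)$ from $x'=x(0)$ to $x=x(1)$, and let $z=y^2$. Indices refer to a parallel frame. We write $\mathcal P$ for the parallel propagator of vectors or spinors. Define
$$C_{ab}(t)=R_{acbd}(x(t))\,y^cy^d,\qquad \mathcal C_{ab}=\int_0^1t(1-t)\,C_{ab}(t)\,dt .$$

**Free propagators:** Iterating the Jacobi equation $\ddot\xi=-C\xi$ once gives
$$-\tfrac12\nabla_a\nabla_{b'}z=\eta_{ab}+\mathcal C_{ab},\qquad \Box z=8. \tag{8}$$
Also $\nabla_\mu\mathcal P=\int_0^1t\,y^\nu\mathcal R_{\nu\mu}\,dt\;\mathcal P$, where $\mathcal R$ is the curvature of the vector or spinor connection. The divergence of $\mathcal R$ vanishes. So does its contraction with $\gamma^\mu$ or with a vector index. Hence, for a Lorentz-invariant function or distribution $f(z)$,
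$$\Box(f\mathcal P)=(4zf''+8f')\mathcal P,\qquad \gamma{\cdot}\nabla(f\mathcal P)=2f'\,\gamma{\cdot}y\,\mathcal P,\qquad \nabla^a(f\mathcal P_{ab'})=-\nabla_{b'}f . \tag{9}$$
The Dirac parametrix and the Feynman-gauge Maxwell parametrix therefore keep their flat form in the parallel frame.

**Photon propagator:** The current correlator also keeps its flat form. By (8),
$$\langle j_aj_{b'}\rangle=\frac{e^2}{\pi^4}\,\frac{\eta_{ab}-2y_ay_b/z}{z^3}=\frac{e^2}{\pi^4}\left[\frac{2\eta_{ab}-\mathcal C_{ab}}{3z^3}+\frac1{12}\nabla_a\nabla_{b'}\frac1{z^2}\right]. \tag{10}$$
To attach the two photon lines we must invert $\Box\Box'$. For the first term in the bracket, (9) gives $\Box\Box'(\eta\ln z/z)=-32\,\eta/z^3$.

The tensor $C(t)$ is harmonic in each end point, and
$$y\cdot\partial_xC=(2+t\partial_t)C,\qquad y\cdot\partial_{x'}C=(-2+(1-t)\partial_t)C .$$
Integrating by parts in $t$, with no boundary terms, we find
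$$\Box\frac{\mathcal C}{z}=-\frac4{z^2}\int_0^1t^2C\,dt,\qquad \Box'\Box\frac{\mathcal C}{z}=\frac{64\,\mathcal C}{z^3}. \tag{11}$$
Up to a gauge term, the one-loop retarded propagator is then
$$D_{ab'}=\frac1{4\pi^2}\left[\frac{(1-b\ln\mu^2z)\,\eta_{ab}-\frac b4\,\mathcal C_{ab}}{z}\right]_{\rm ret},\qquad b=\frac{\alpha}{3\pi}. \tag{12}$$
Here $[f]_{\rm ret}$ is $i[f(z+i0)-f(z-i0)]$ restricted to the future.

Contact terms must be checked, since they could mimic a mass. Write the correction in (12) as $\delta D=F\eta+F_1\mathcal C$. The distribution $\Box\Box'\delta D+\nabla\nabla'\Box F$ is retarded and covariant. By (10) and (11), it equals the retarded current commutator for $x\ne x'$. It is conserved everywhere, by (9) and because $y^aC_{ab}=\partial^aC_{ab}=0$.

It can thus differ from the renormalized polarization tensor only by a conserved covariant local operator of dimension two. The only such operator is the Maxwell operator, whose coefficient is absorbed in $\mu$. This establishes (12).

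**Electron propagator:** In flat space the dressed propagator is the heavy–light current correlator of heavy-quark theory, with colour factor one. Its known one-loop form [10] is
$$S\propto\left[\frac{\gamma{\cdot}y\,\mathcal P}{z^2}\,(1+c\ln\mu^2z)\right]_{\rm ret},\qquad c=\frac{3\alpha}{4\pi}. \tag{13}$$
We show that (13) receives no correction linear in the curvature.

In normal coordinates and the parallel frame at $x'$, such a correction is a Lorentz-covariant linear functional of the linearized vacuum curvature. First take this curvature to be a homogeneous polynomial of degree $n$. Its coefficients lie in the representation $(2+\frac n2,\frac n2)\oplus(\frac n2,2+\frac n2)$, which contains only rotation spins $2$ and higher.

The correction is then a tempered distribution supported in the future cone. Its Laplace transform at a timelike vector is covariant under the rotations fixing that vector. It takes values in the Dirac matrices, which contain only spins $0$ and $1$. By Schur's lemma it vanishes, and so does the correction.

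Finally, polynomial solutions of a homogeneous constant-coefficient system are dense among its smooth solutions on a convex set [11]. The functional depends continuously on the curvature in a bounded region, so it vanishes in general.

**Projection on partial waves:** Define
$$I=\int_0^1t(1-t)\frac{M}{r_t^3}\,dt,\qquad J=\int_0^1\frac{M}{r_t^3}\,dt=\frac{M(r+r')}{2r^2r'^2},\qquad s=u\,\Delta V .$$
Let $\tau$ be the proper time between $(-u/2,V')$ and $(u/2,V)$ at equal angles. Write $h=1+U\phi(V)+O(U^2)$. The curvature of the $(U,V)$ plane is $2h^{-1}\partial_U\partial_V\ln h=2M/r^3$, so $\phi'=M/r^3$. Evaluating the stationary geodesic action on the straight line gives
$$\tau^2=s\int_0^1\big[1+u(t-\tfrac12)\phi\big]dt=s\big(1+\tfrac12Is\big), \tag{14}$$
up to $O(s^3)$.

At equal angles $\mathcal C_{\hat i\hat j}=I\tau^2\delta_{ij}$. For a small angular separation $\theta$, Eq. (8) then gives
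$$z=-\tau^2+rr'(1+Is)\,\theta^2+O(\theta^4)$$
to the order needed. Use $\rho^2=z+\tau^2$ as the integration variable. After the azimuthal average, the measure $rr'd\Omega'$, the harmonic and the spin factor combine into a smooth weight proportional to $1+n_1s+n_2\rho^2+O(\epsilon^2)$. The coefficient $n_2$ will cancel.

For the photon only the Jacobian contributes to $n_1$, so $n_1=-I$.

For the electron there is also the $\chi\chi^\dagger$ block of $\gamma{\cdot}y\,\mathcal P$. At $\theta=0$ parallel transport is a boost, and spinors take the square root of its factor. The block is therefore the geometric mean of $h\,dV/dt$ at the two ends:
$$(-\partial_U\tau^2\,\partial_{U'}\tau^2)^{1/2}=\partial_u\tau^2+O(u^2)=\Delta V(1+Is)+O(u^2).$$
Thus $n_1=0$ for the electron.

Let $\Phi_p(s)=s_+^p/\Gamma(p+1)$. Then $[z^{p-1}]_{\rm ret}\propto\Phi_{p-1}(-z)$, and by (14)
$$\int_0^\infty\! d\rho^2\,(1+n_1s+n_2\rho^2)\,\Phi_{p-1}(\tau^2-\rho^2)=\Phi_p(s)+\big[n_2+(p+1)(n_1+\tfrac12pI)\big]\Phi_{p+1}(s)+\dots \tag{15}$$
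The Fourier transforms of $\Phi_{p+1}$ and $\Phi_p$ have ratio $i\Delta V/\omega$. The contribution to $\delta m^2$ is therefore $-4$ times the one-loop change of the bracket in (15).

The logarithm in (12) moves $p$ from $0$ to $-b$. The logarithm in (13) moves it from $-1$ to $-1+c$. Their contributions are
$$-2bI\quad\text{(photon)},\qquad 2cI\quad\text{(electron)}. \tag{16}$$
The multipole number enters only through $n_2$ and has dropped out.

**Tidal term:** The term $\mathcal C/z$ in (12) is supported on the light cone, so we need $\mathcal C$ on nearly radial null geodesics. The angular component of $y$ has length $l_t=L/r_t$, with $L$ constant. Since $\theta=L/rr'$, we have $l_0l_1=s$ at leading order.

The Schwarzschild curvature is
$$R(\xi,y,\zeta,y)=\frac M{r^3}\,(3Q_\parallel+3Q_\perp-Q),\qquad Q=(\xi\cdot\zeta)\,y^2-(\xi\cdot y)(\zeta\cdot y). \tag{17}$$
Here $Q_\parallel$ and $Q_\perp$ are formed from the projections on the $(U,V)$ plane and on the sphere. Take $\xi$ and $\zeta$ to be angular unit vectors transported from $x$ and from $x'$.

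- Normal to the orbital plane, $Q=Q_\parallel=0$ and $Q_\perp=l_t^2$.
- In the orbital plane, $\xi\cdot y=l_1$ and $\zeta\cdot y=l_0$. At leading order $Q=-l_0l_1$, $Q_\parallel=-(l_1-l_t)(l_0-l_t)$ and $Q_\perp=0$.

The azimuthal average is the mean of these two cases. Using $\int_0^1t(1-t)r_t^{-4}dt=1/(6r^2r'^2)$, we obtain
$$\tfrac12\sum_i\mathcal C_{\hat i\hat i}=s\int_0^1t(1-t)\frac M{r_t^3}\left[\frac{3(r+r')}{2r_t}-1\right]dt=s\,(\tfrac12J-I). \tag{18}$$
By (12), this contributes $b(\tfrac12J-I)$ to $m_\gamma^2$. Adding (16) and integrating twice by parts gives the whole curvature term of the photon:
$$\frac b2\,(J-6I)=\frac b4\int_0^1t^2(1-t)^2\,\partial_t^2\frac M{r_t^3}\,dt . \tag{19}$$

**Dispersion relations:** Collecting (6), (7), (16) and (19), we arrive at the general result. *On every radial null segment, for every state admitted in Sec. 2.1, every fixed multipole and every $m_e$, the one-loop masses are*
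$$m_\gamma^2=Z_e+\frac{\alpha M(r-r')^2}{\pi}\int_0^1\frac{t^2(1-t)^2}{r_t^5}\,dt, \tag{20}$$
$$\delta m_e^2=\frac12Z_e+Z_\gamma+\frac{3\alpha M}{2\pi}\int_0^1\frac{t(1-t)}{r_t^3}\,dt . \tag{21}$$

Since $K_e$ is smooth and antisymmetric, $m_\gamma^2=O(\Delta V^2)$ on short segments. A constant photon mass therefore cannot be assigned to a local Minkowski frame. It builds up along the ray.

### 2.4. Event horizon

Now let $U,V$ be Kruskal coordinates, with $V=\kappa^{-1}e^{\kappa v}$ and $v$ the advanced time. On the horizon $r=r'=r_H$. The curvature term in (20) vanishes, and that in (21) equals $\alpha/(8\pi r_H^2)=2\pi\alpha T_H^2$.

We use the standard properties of the two black-hole states [12, 13]. The Hartle–Hawking state is Killing invariant and Hadamard on the whole bifurcate horizon. The Unruh state is Hadamard across the future horizon. It differs from the Hartle–Hawking state only in that the modes incident from infinity are empty instead of thermally occupied.

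**Hartle–Hawking state:** The Killing flow acts as $V\to\lambda V$ and preserves both the state and the parametrix. Hence
$$K_e(V_1,V_2)=\lambda K_e(\lambda V_1,\lambda V_2),\qquad K_\gamma(V_1,V_2)=\lambda^2K_\gamma(\lambda V_1,\lambda V_2).$$
Both functions are smooth at the bifurcation sphere, so letting $\lambda\to0$ gives $K_e=K_\gamma=0$. This is the scaling argument of Kay and Wald [13]. It follows that $m_\gamma^2=0$ and $\delta m_e^2=2\pi\alpha T_H^2$.

**Unruh state:** The functions (4) are now exactly minus the thermal contribution of the incident modes. Introduce the Hawking emission rates
$$d\dot N_{e,\gamma}=\frac{dE}{2\pi}\sum\frac{\Gamma(E)}{e^{E/T_H}\pm1},$$
where $\Gamma$ are the exact greybody factors. The sum runs over partial waves and polarizations. For the Dirac field it also runs over both charges, and $E>m_e$.

On the horizon an incident mode is proportional to $e^{-iEv}$ and carries the fraction $\Gamma$ of its initial flux. The number flux per unit area is $\psi_-^\dagger\psi_-\,dV$, and the photon energy flux is $\sum_iF_{v\hat i}^2\,dv$. These fix the normalizations. The electron terms $e^{iE(v_1-v_2)}$ and the positron terms $-e^{-iE(v_1-v_2)}$ combine into a sine, so that
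$$K_e=-\int\frac{d\dot N_e}{4\pi r_H^2}\,\frac{\sin E(v_1-v_2)}{\kappa\sqrt{V_1V_2}},\qquad K_\gamma=-\int\frac{d\dot N_\gamma}{4\pi r_H^2}\,\frac{E\cos E(v_1-v_2)}{\kappa^2V_1V_2}. \tag{22}$$

Put $\nu=E/\kappa$ and $\Delta v=v-v'$. The integral needed in (6) is
$${\rm Im}\int_{V'}^V\!dV_1\int_{V'}^{V_1}\!dV_2\,\frac{(V_1/V_2)^{i\nu}}{\sqrt{V_1V_2}}=\frac{\nu\,\Delta V-\sqrt{VV'}\,\sin E\Delta v}{\nu^2+1/4}.$$
The integral in (7) is the variance of $V^{i\nu}$ on the segment, namely $1-|\overline{V^{i\nu}}|^2$, where
$$\overline{V^{i\nu}}=\frac{V^{1+i\nu}-V'^{\,1+i\nu}}{(1+i\nu)\,\Delta V}.$$
Using $\Delta V=2\sqrt{VV'}\sinh(\kappa\Delta v/2)$, we obtain the following result. *On the horizon, in the Unruh state and for every value of $m_e/T_H$,*
$$m_\gamma^2=-\frac{\alpha}{r_H^2}\int W_e\,d\dot N_e, \tag{23}$$
$$\delta m_e^2=2\pi\alpha T_H^2-\frac{\alpha}{r_H^2}\left[\frac12\int W_e\,d\dot N_e+\int W_\gamma\,d\dot N_\gamma\right], \tag{24}$$
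*with the weights*
$$W_e=\frac{E}{E^2+\kappa^2/4}\left[1-\frac{\kappa\sin E\Delta v}{2E\sinh(\kappa\Delta v/2)}\right],\qquad W_\gamma=\frac{E}{E^2+\kappa^2}\left[1-\frac{\kappa^2\sin^2(E\Delta v/2)}{E^2\sinh^2(\kappa\Delta v/2)}\right]. \tag{25}$$

Both brackets are positive for $\Delta v>0$, because $|\sin x|<x<\sinh x$ for $x>0$. Hence $m_\gamma^2<0$ for every black-hole mass and every propagation time. For $\kappa\Delta v\gg1$ the brackets approach one exponentially, and the masses become constants.

**Small black holes:** We compare with (1) in the limits $m_e/T_H\to0$ and $\Delta v\to\infty$. Equations (23) and (24) reduce exactly to (1) under three replacements:

1. Both weights are replaced by the flat-space weight $1/E$.
2. The flux $d\dot N/4\pi r_H^2$ is replaced by its geometric-optics value, which is $27/16$ times the blackbody number density.
3. The term $2\pi\alpha T_H^2$ is dropped.

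The first replacement neglects $\kappa$ against $E$, although the Hawking quanta have $E\sim\kappa$.

The exact weights obey $W_e\le1/\kappa$ and $W_\gamma\le1/2\kappa$ in this limit. Therefore
$$0<-m_\gamma^2\le\frac{\alpha\dot N_e}{M},\qquad 0<2\pi\alpha T_H^2-\delta m_e^2\le\frac{\alpha(\dot N_e+\dot N_\gamma)}{2M}.$$
Page [14] computed a total emission rate of $1.13\times10^{-3}/M$ for photons, gravitons and four neutrino states. The neutrino states have the mode content of one massless Dirac field, so his number bounds $\dot N_e+\dot N_\gamma$. With this numerical input and $M^{-2}=64\pi^2T_H^2$,
$$-0.72\,\alpha T_H^2<m_\gamma^2<0,\qquad 5.92\,\alpha T_H^2<\delta m_e^2<2\pi\,\alpha T_H^2 . \tag{26}$$
The coefficients in (1) are $-3.53$ and $-5.30$. The sign of the photon mass squared found in [1, 2] is thus correct, but its magnitude is too large by a factor of at least $4.9$. For the dressed electron the curvature term outweighs the flux and reverses the sign.

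## 3. Concluding remarks

**Negative mass squared and causality:** The negative value (23) was extracted from a retarded propagator, so its causal meaning can be read off directly. The polarization tensor is a retarded commutator of free currents, up to contact terms. It vanishes unless $x$ lies in the causal future of $x'$, and the same is true of the free retarded propagator.

Causal precedence is transitive. Every term of the Dyson series built from these kernels therefore has the same support, and a source inside the hole produces no response outside. The same holds for the one-loop electron kernel. This is the usual microcausality argument [4, 15], and (23) shows that it is compatible with $m_\gamma^2<0$ on the horizon.

The phase in (2) does displace the peak of a wave packet, by $\delta U=m_\gamma^2\Delta V/4\omega^2$. Where the expansion applies, $\omega|\delta U|\ll\alpha$, so the displacement is a small fraction of a wavelength, and the wave front does not move. These loops therefore do not support the escape of information or the early explosions proposed in [1].

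**Range of the results:** The masses are exact coefficients at order $\alpha$ in a high-frequency expansion. The expansion requires $\omega/\Delta V$ to be large compared with $M/r^3$, $\ell^2/r^2$, $m_e^2$ and the scales set by the state, where $\ell$ is the multipole number. We have not bounded the remainder uniformly, and the limit $\Delta v\to\infty$ is taken after $\omega\to\infty$.

The photon amplitude is a gauge-invariant linear response. Separating its vacuum logarithm otherwise than in (2) would move a state-independent term between $\mathcal A_0$ and $m_\gamma^2$. The difference between the Unruh and Hartle–Hawking values would still be (23). The electron results refer to the geodesic Wilson line, and another dressing of the charge would define a different observable.
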